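\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{re}{Remark}

\def\KK{{\mathbb K}}
\def\VV{{\mathbb V}}
\def\ZZ{{\mathbb Z}}

\begin{document}
\title[A short proof of the rigidity criterion]{A short proof of the rigidity criterion for trinomial hypersurfaces and trinomial varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An affine variety is rigid if the additive group of the ground field acts on it only trivially. Gaifullin found all rigid trinomial hypersurfaces. We give a short direct proof of his criterion, based on a degree estimate for one Wronskian and a divisibility property of weights. It needs no induction, no extension of the ground field and no previously known rigid variety. The same argument gives the criterion of Evdokimova, Gaifullin and Shafarevich for an arbitrary trinomial variety.
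\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero. A derivation $D$ of a $\KK$-algebra is {\it locally nilpotent} (an LND) if each element is killed by some power of $D$. For an affine variety $X$, the LNDs of $\KK[X]$ correspond to actions of the additive group of $\KK$ on $X$. The variety is {\it rigid} if zero is the only LND of $\KK[X]$.

A {\it trinomial hypersurface} is the zero set of a sum of three monomials in disjoint sets of variables. The first examples are the Pham--Brieskorn surfaces $x^a+y^b+z^c=0$, whose rigidity was settled by Kaliman and Zaidenberg \cite[Lemma~4]{KZ}. Arzhantsev~\cite{Ar} treated factorial trinomial hypersurfaces by means of polyhedral divisors. The criterion for an arbitrary trinomial hypersurface is due to Gaifullin \cite[Theorem~2]{G}. His proof develops a theory of $m$-suspensions and proceeds by induction on the number of variables, enlarging the ground field at each step. There are four base cases. Two of them, including the Pham--Brieskorn surfaces, are taken from the literature, and the other two require separate arguments.

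The same paper deals with two classes of {\it trinomial varieties}, which are given by systems of trinomials \cite[Theorem~3]{G}. Evdokimova, Gaifullin and Shafarevich~\cite{EGS} completed the classification. They use the hypersurface case, a reduction to surfaces, a rationality criterion, and a study of four remaining cases. More recently Krasikov and Rassolov~\cite{KR} described the torus-homogeneous LNDs on trinomial varieties, and the criteria can be read off from their description. Their argument is elementary when the equations have a free term. Otherwise it rests on Liendo's classification~\cite{Li} in terms of polyhedral divisors.

In Section~\ref{hyp} we prove Gaifullin's criterion from first principles, see Theorem~\ref{main}. The idea is as follows. A homogeneous LND moves at most one variable in each monomial. We order the three distinguished variables by their degrees with respect to this LND. If no exponent equals~$1$, a Wronskian shows that the first variable has exponent $2$ and the second has exponent at most~$3$. On the other hand, in every grading the weight of each of these two variables is an integer combination of the weights of all other variables. This excludes the exponent $3$ and forces the first two monomials to be squares. In Section~\ref{var} we extend the proof to all trinomial varieties, see Theorem~\ref{gen}. The only result quoted in the proofs of the two theorems is that the algebras in question are domains.

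Neither theorem is new, and the tools have a history. The Wronskian estimate is the standard proof of the Mason--Stothers theorem \cite{Ma,St}. That theorem has long been applied to LNDs, see \cite{FM} and \cite[Theorem~2.48]{Fr}, and it is applied to trinomials in \cite{Ar2,EGS,Ki}. Divisibility arguments close to Lemma~\ref{weights}(b) occur in \cite{DFM,FMJ} and \cite[Lemma~8]{G}. The derivations which show non-rigidity are, up to notation, those of \cite{Ar,G}. Our contribution is to link the Wronskian and the weights through the order of the degrees. This handles small exponents and the parity condition together, inside $\KK[X]$.

\section{Derivations}

Let $A$ be a finitely generated $\KK$-domain and let $D$ be an LND of $A$. We say that $D$ {\it moves} $f$ if $Df\neq0$. The {\it degree} $\nu(f)$ of $f\neq0$ is the largest $k$ with $D^kf\neq0$, and $\nu(0)=-\infty$. For nonzero $f$ and $g$ we have
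$$
\nu(fg)=\nu(f)+\nu(g),\qquad \nu(f\pm g)\leq\max(\nu(f),\nu(g)),\qquad \nu(Df)<\nu(f),
$$
where the equality comes from the Leibniz formula. So the degree of a divisor of a nonzero element is at most the degree of that element. In particular,
\begin{equation}\label{ndiv}
0<\nu(g)\leq\nu(f)\quad\Longrightarrow\quad f\nmid Dg.
\end{equation}
To avoid confusion with $\nu$, the degree with respect to a grading is called the {\it weight}. A derivation is {\it homogeneous of weight $e$} if it maps each homogeneous component $A_d$ to $A_{d+e}$. The first lemma goes back to Rentschler~\cite{Re}.

\begin{lem}\label{hom}
If $A$ is $\ZZ^s$-graded and has a nonzero LND, then it has a nonzero homogeneous LND.
\end{lem}
\begin{proof}
Since $A$ is finitely generated, an LND $D\neq0$ is a finite sum of nonzero homogeneous derivations of distinct weights. Let $D_e$ be the summand of lexicographically largest weight $e$. For $f\in A_d$ the element $D_e^kf$ is the component of $D^kf$ of weight $d+ke$. Hence it vanishes for large $k$.
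\end{proof}

Part (a) of the next lemma is a form of \cite[Lemma~5]{G}.

\begin{lem}\label{weights}
Let $A$ be $\ZZ$-graded, with weight function $w$, and let $D$ be a homogeneous LND. Fix a system of homogeneous generators of $A$, and let $x,y$ be two of them with $0<\nu(y)\leq\nu(x)$. Then

{\rm (a)} it is impossible that $w(x)>0>w(y)$ while all remaining generators have weight zero;

{\rm (b)} an integer that divides the weights of all generators other than $x$ divides $w(x)$ as well.
\end{lem}
\begin{proof}
For a generator $t$ let $\Gamma_t$ be the set of weights of monomials in the other generators. A homogeneous element is a linear combination of monomials of its own weight. So if it is not divisible by $t$, its weight lies in $\Gamma_t$. By~\eqref{ndiv} we have $x\nmid Dx$, $x\nmid Dy$ and $y\nmid Dy$. If $e$ is the weight of $D$, this gives
$$
w(x)+e\in\Gamma_x,\qquad w(y)+e\in\Gamma_x,\qquad w(y)+e\in\Gamma_y.
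$$
In the situation of (a), the first and the third inclusions give $w(x)+e\leq0\leq w(y)+e$, which is absurd. An integer as in (b) divides $w(y)$, and by the first two inclusions it divides $w(x)-w(y)$.
\end{proof}

\section{Rigid trinomial hypersurfaces}\label{hyp}

Fix integers $n_0\geq0$ and $n_1,n_2\geq1$. For $i=0,1,2$ consider the monomial
$$
M_i=T_{i1}^{l_{i1}}\ldots T_{in_i}^{l_{in_i}}
$$
with positive exponents $l_{ij}$. If $n_0=0$, then $M_0=1$.

\begin{de}
The variety $X=\VV(M_0+M_1+M_2)\subset\KK^{n_0+n_1+n_2}$ is a {\it trinomial hypersurface}. We call a monomial {\it quadratic} if all its exponents are even and at least one of them equals $2$.
\end{de}

The algebra $\KK[X]=\KK[T_{ij}]/(M_0+M_1+M_2)$ is a domain \cite[Theorem~1.2(i)]{HW}. We need the following well-known coprimality property, compare \cite{Ki,KR}.

\begin{lem}\label{cop}
Let $P$ and $Q$ be monomials such that no $M_i$ has a common variable with both of them. If $h\in\KK[X]$ and $P\mid Qh$ in $\KK[X]$, then $P\mid h$.
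\end{lem}
\begin{proof}
Cancelling one variable at a time, we may assume that $P$ is a variable of $M_i$ and $Q$ is a variable of $M_j$, where $\{i,j,k\}=\{0,1,2\}$. Then $\KK[X]/(P)$ is the quotient of a polynomial ring by $M_j+M_k$. The variable $Q$ does not divide this binomial, so it is not a zero divisor in the quotient.
\end{proof}

\begin{theor}[{\cite[Theorem~2]{G}}]\label{main}
The algebra $\KK[X]$ of a trinomial hypersurface has a nonzero LND exactly in the following cases:

{\rm 1)} some exponent $l_{ij}$ equals $1$;

{\rm 2)} $n_0\neq0$ and at least two of the monomials $M_0,M_1,M_2$ are quadratic.
\end{theor}

\begin{proof}
In both cases we define a derivation $\delta$ of $\KK[T_{ij}]$, which is zero on the variables not mentioned. In case 1) write $M_i=xu$, where $x$ is a variable that does not occur in $u$. Take a variable $z$ of another monomial $M_k$ and put
$$
\delta x=-\frac{\partial M_k}{\partial z},\qquad \delta z=u.
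$$
In case 2) write $M_i=(xu)^2$ and $M_j=(yv)^2$, where the variables $x,y$ do not occur in the monomials $u,v$. Take a variable $z$ of the third monomial $M_k$, let $\varepsilon^2=-1$, and put
$$
\delta x=v\,\frac{\partial M_k}{\partial z},\qquad
\delta y=\varepsilon u\,\frac{\partial M_k}{\partial z},\qquad
\delta z=-2uv\,(xu+\varepsilon yv).
$$
Here $\delta(xu+\varepsilon yv)=0$. In both cases $\delta(M_0+M_1+M_2)=0$ and $\delta^2z=0$. The image of any variable other than $z$ is a polynomial in $z$ and in variables killed by $\delta$. Hence $\delta$ is an LND and descends to $\KK[X]$. It remains nonzero there, because $\delta x$ is a nonzero scalar multiple of a monomial.

Conversely, suppose that all $l_{ij}\geq2$ and $X$ is not rigid. We show that 2) holds.

\smallskip
{\it Step 1. One variable in each monomial.}
Call an assignment of integer weights to the variables {\it admissible} if all $M_i$ get the same weight. Such an assignment defines a $\ZZ$-grading of $\KK[X]$. The admissible assignments form a lattice, and a basis of this lattice defines a $\ZZ^s$-grading. By Lemma~\ref{hom} there is an LND $D\neq0$ that is homogeneous for this grading, and hence for every admissible assignment.

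Suppose $D$ moves two variables $x,y$ of the same monomial, with exponents $a,b$ and with $\nu(y)\leq\nu(x)$. Give $x$ weight $b$, give $y$ weight $-a$, and give all other variables weight zero. This is admissible and contradicts Lemma~\ref{weights}(a). So we can choose a variable $x_i$ in each $M_i$ such that $D$ kills the other variables of $M_i$. Let $a_i$ be the exponent of $x_i$. If $M_0=1$, put $x_0=1$ and $a_0=2$. With $p_i=\nu(x_i)\geq0$ we have $\nu(M_i)=a_ip_i$.

\smallskip
{\it Step 2. The Wronskian.}
The element
$$
W=M_j\,DM_k-M_k\,DM_j,\qquad j\neq k,
$$
is independent of $j,k$ up to sign, since $M_0+M_1+M_2=0$. As $D\neq0$, we have $\nu(M_j)>0$ for some $j$. If $W=0$, then $M_j\mid DM_j$ by Lemma~\ref{cop}, contrary to~\eqref{ndiv}. So $W\neq0$.

Each $x_i^{a_i-1}$ divides $M_i$ and $DM_i$, and therefore divides $W$. By Lemma~\ref{cop} the product of these powers divides $W$. Comparing degrees we get
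\begin{equation}\label{wr}
\sum_i(a_i-1)p_i\leq\nu(W)<a_jp_j+a_kp_k\qquad\text{for all }j\neq k.
\end{equation}
Thus
\begin{equation}\label{abc}
a_ip_i<p:=p_0+p_1+p_2\qquad\text{for }i=0,1,2.
\end{equation}

\smallskip
{\it Step 3. Ordering the degrees.}
Renumber the monomials so that $p_0\geq p_1\geq p_2$. Then
$$
2p_0\leq a_0p_0<p\leq2p_0+p_2\leq3p_0.
$$
Hence $a_0=2$ and $p_2>0$. In particular, none of the three monomials is constant. Next, $2p_0<p$ means $p_0<p_1+p_2$. So $a_1p_1<p<2(p_1+p_2)\leq4p_1$, and $a_1\leq3$. Finally, adding the inequalities $p_i<p/a_i$ we obtain
\begin{equation}\label{plat}
\frac1{a_0}+\frac1{a_1}+\frac1{a_2}>1.
\end{equation}

\smallskip
{\it Step 4. Weights.}
Since $0<p_2\leq p_1\leq p_0$, Lemma~\ref{weights}(b) applies to $x=x_0$ and to $x=x_1$, with $y=x_2$, for every admissible assignment. Below, the variables not mentioned have weight zero.

Suppose $a_1=3$. Give $x_0,x_1,x_2$ the weights $3a_2,\,2a_2,\,6$, so that every monomial $M_i$ has weight $6a_2$. The lemma gives $2\mid3a_2$ for $x=x_0$ and $3\mid2a_2$ for $x=x_1$. Then $a_2\geq6$, contrary to~\eqref{plat}. So $a_0=a_1=2$.

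Now let $i\in\{0,1\}$ and let $t\neq x_i$ be a variable of $M_i$ with exponent $l$. Give $x_i$ weight $l$ and give $t$ weight $-2$. This is admissible, and the lemma for $x=x_i$ gives $2\mid l$. So $M_0$ and $M_1$ are quadratic, and 2) holds.
\end{proof}

\begin{ex}
The hypersurface $\VV(x^2+y^2u^3+z^2v^3)$ is rigid, since only its first monomial is quadratic. Over the algebraic closure of $\KK(u,v)$ the same equation defines a quadratic cone, which is not rigid. So passing to this surface loses the obstruction, while Step~4 finds it in the gradings of $\KK[X]$.
\end{ex}

\section{Trinomial varieties}\label{var}

We restate \cite[Construction~1.1]{HW} in a form that covers its two types at once. Let $r\geq1$ and $m\geq0$. Take monomials $M_0,\ldots,M_r$ as above, with $n_0\geq0$ and $n_1,\ldots,n_r\geq1$, and additional variables $S_1,\ldots,S_m$. Choose vectors $v_0,\ldots,v_r\in\KK^2$ as follows.

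{\it Type 1.} Here $n_0=0$, $v_0=(0,1)$, and $v_i=(1,-\lambda_i)$ for distinct $\lambda_1,\ldots,\lambda_r\in\KK$.

{\it Type 2.} Here $n_0\geq1$, and the $v_i$ are any pairwise linearly independent vectors.

\begin{de}
Let $R$ be the quotient of $\KK[T_{ij},S_k]$ by all polynomials $\sum c_iM_i$ with $c_i\in\KK$ and $\sum c_iv_i=0$. Then $X=\mathrm{Spec}\,R$ is a {\it trinomial variety}. We call $M_i$ {\it heavy} if none of its exponents equals $1$. In particular, the constant monomial is heavy.
\end{de}

The $r-1$ trinomials used in \cite{HW,G} form a basis of this space of relations. The algebra $R$ is a domain \cite[Theorem~1.2(i)]{HW}.

\begin{theor}[{\cite[Theorem~3]{G}, \cite[Theorem~4]{EGS}}]\label{gen}
The algebra $R$ has a nonzero LND exactly in the following cases:

{\rm 1)} $m>0$;

{\rm 2)} at most two of the monomials $M_0,\ldots,M_r$ are heavy;

{\rm 3)} $X$ is of Type 2, exactly three monomials are heavy, and at least two of them are quadratic.
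\end{theor}

\begin{proof}
If $m>0$, then $\partial/\partial S_1$ is a nonzero LND. From now on $m=0$.

Suppose 2) or 3) holds, and put $q=1$ or $q=2$ respectively. Renumber the monomials so that the heavy ones are among $M_0,\ldots,M_q$. If $q=1$, let $\delta$ be the partial derivative with respect to a variable of $M_0M_1$. If $q=2$, rescale the variables so that $M_0+M_1+M_2$ is a relation, and take $\delta$ from case 2) of Theorem~\ref{main}. The space of relations has a basis $M_i-L_i$, $2\leq i\leq r$, where $L_i$ is a linear combination of $M_0$ and $M_1$. For $i>q$ write $M_i=t_iu_i$, where $t_i$ is a variable with exponent $1$, and let $u=\prod_{i>q}u_i$. Put
$$
Dt_i=\frac{u}{u_i}\,\delta L_i\quad\text{for }i>q,\qquad Dt=u\,\delta t\quad\text{for every other variable }t.
$$
Then $D$ kills all relations. Since $\delta u=0$, it is locally nilpotent on the polynomial ring in the variables other than the $t_i$, and this ring contains every $Dt_i$. So $D$ induces an LND of $R$. This LND is nonzero, as it sends some variable to a nonzero scalar multiple of a monomial.

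For the converse we first check Lemma~\ref{cop} for $R$. The ring $\KK[T_{ij}]$ is a free module over $\KK[M_0,\ldots,M_r]$; a basis consists of the monomials divisible by no nonconstant $M_i$. Hence $R$ is free over the quotient $R_0$ of this subring by the relations. Let $x$ and $y$ be variables of $M_i$ and $M_j$, where $i\neq j$. For Type~2, $R_0$ is the polynomial ring in $M_i$ and $M_j$. For Type~1, $M_j-M_i$ is a nonzero constant in $R_0$. In both cases $M_j$ is not a zero divisor modulo $M_i$ in $R_0$, and by freeness the same holds in $R$. If $x\mid yh$, then $M_i\mid M_j(M_i/x)h$. Hence $M_i\mid(M_i/x)h$, that is, $x\mid h$. As before, the lemma follows by cancelling one variable at a time.

Now suppose $X$ is not rigid. Step~1 applies without change and gives $D$, $x_i$, $a_i\geq1$ and $p_i\geq0$ for $0\leq i\leq r$. There are $F,G\in R$ such that $M_i=\alpha_iF+\beta_iG$, where $v_i=(\alpha_i,\beta_i)$. Therefore
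$$
M_j\,DM_k-M_k\,DM_j=\det(v_j,v_k)\,(F\,DG-G\,DF).
$$
So $W$ is independent of $j\neq k$ up to a nonzero constant factor, and Step~2 proves~\eqref{wr} with the sum taken over $0\leq i\leq r$. All terms of this sum are nonnegative, and the term of a heavy monomial is at least $a_ip_i/2$.

Suppose there are four heavy monomials. Among these four let $M_j$ and $M_k$ have the two smallest degrees. Then the sum in~\eqref{wr} is at least $a_jp_j+a_kp_k$, a contradiction.

So either 2) holds, or there are exactly three heavy monomials. In the latter case we renumber them as $M_0,M_1,M_2$. Dropping the other terms of~\eqref{wr} we obtain~\eqref{abc}, and Step~3 applies. In particular no heavy monomial is constant, so $X$ is of Type~2. Step~4 needs one addition. To make the weights $3a_2,2a_2,6$ admissible, we give weight $6a_2$ to one variable with exponent $1$ in each $M_i$, $i>2$. This weight is divisible by $2$ and by $3$, so the conclusions drawn from Lemma~\ref{weights}(b) remain the same. Thus two of the heavy monomials are quadratic, and 3) holds.
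\end{proof}

\begin{re}
Case 3) does not occur for factorial $X$. Indeed, after eliminating the monomials that are single variables with exponent $1$, at least three monomials remain. Then factoriality means that the numbers $\gcd(l_{i1},\ldots,l_{in_i})$ are pairwise coprime \cite[Theorem~1.2(iv)]{HW}, whereas two of them are even. So for varieties of Type~1 and factorial varieties of Type~2 only 1) and 2) remain, which is the statement of \cite[Theorem~3]{G}.
\end{re}

\end{document}
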